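\documentclass[reqno,centertags,12pt]{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\title{A Short Proof of the Relaxation Enhancement Criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Constantin, Kiselev, Ryzhik and Zlato\v s that an incompressible flow on a compact manifold is relaxation enhancing exactly when it has no non-constant $H^1$ eigenfunctions, and of its abstract form for the semigroup generated by $iAL-\Gamma$. If some solutions fail to decay as $A\to\infty$, then their time-averaged density matrices have a nonzero weak limit which takes values in $H^1$ and commutes with $L$. A finite-dimensional eigenspace of this limit contains the required eigenvector. The proof uses the energy identity, weak compactness, and the spectral theorem for compact operators. It needs neither the RAGE theorem nor a Gearhart--Pr\"uss type estimate.
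\end{abstract}

\maketitle

\section{Introduction}

Consider a scalar that diffuses on a smooth compact Riemannian manifold $M$ without boundary while being carried by a divergence free vector field $u$ of amplitude $A$:
\begin{equation}\label{pde}
\phi^A_t+Au\cdot\nabla\phi^A-\Delta\phi^A=0,\qquad \phi^A(\cdot,0)=\phi_0 .
\end{equation}
The average $\overline\phi$ of the solution is conserved. Constantin, Kiselev, Ryzhik and Zlato\v s \cite{CKRZ} identified the flows that bring $\phi^A$ close to $\overline\phi$ in any prescribed time once $A$ is large. The purpose of this paper is to give a simpler proof of their theorem.

The corresponding question under Dirichlet boundary conditions was settled earlier by Berestycki, Hamel and Nadirashvili \cite{BHN}. There the only obstructions are first integrals of $u$ in $H^1_0$, and they arise as limits of principal eigenfunctions. On a closed manifold every eigenvalue of $u\cdot\nabla$ matters. The proof in \cite{CKRZ} treats the continuous spectrum by the RAGE theorem and the point spectrum by a separate growth estimate. It then compares the diffusive and inviscid evolutions on a succession of time intervals. This scheme was later extended to time-periodic flows \cite{KSZ} and to unbounded domains \cite{Z}.

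The simplest earlier proof that we know is due to Wei \cite{Wei}, and it has two stages. The first is a Gearhart--Pr\"uss type theorem, proved with a cutoff in time and the vector-valued Plancherel identity, which bounds the semigroup in terms of its resolvent on the imaginary axis. The second is a compactness argument for approximate eigenvectors and their rescaled spectral parameters. Our proof is a single compactness argument, applied to the solutions themselves, and it has no counterpart of the first stage. It produces no rate in $A$, for which the resolvent method remains the appropriate tool.

We recall the definition and the result.

\begin{definition}[\cite{CKRZ}]\label{def}
The flow $u$ is relaxation enhancing if, whenever $\tau,\delta>0$, the inequality
\[
\|\phi^A(\cdot,\tau)-\overline\phi\|_{L^2(M)}<\delta
\]
holds for all $A$ above a threshold $A(\tau,\delta)$ and all data with $\|\phi_0\|_{L^2(M)}=1$.
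\end{definition}

\begin{theorem}\label{fluid}
Let $u$ be a bounded measurable vector field on $M$ whose distributional divergence vanishes. Then $u$ is relaxation enhancing if and only if every eigenfunction of $u\cdot\nabla$ in $H^1(M)$ is constant.
\end{theorem}

As in \cite{CKRZ}, this is a special case of a statement about a separable complex Hilbert space $H$. We write $\|\cdot\|$ for its norm and $\langle\cdot,\cdot\rangle$ for its inner product, which is linear in the first argument. Let $\Gamma$ be a self-adjoint operator with an orthonormal basis of eigenvectors $e_j$ and eigenvalues $0<\lambda_1\le\lambda_2\le\dots$ tending to infinity. Put
\[
H^1=D(\Gamma^{1/2}),\qquad
\langle f,g\rangle_1=\langle\Gamma^{1/2}f,\Gamma^{1/2}g\rangle,\qquad
\|f\|_1^2=\sum_j\lambda_j|\langle f,e_j\rangle|^2 .
\]
Let $L$ be a linear operator whose domain contains $H^1$, such that
\begin{equation}\label{hyp}
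\|Lf\|\le C\|f\|_1\quad\text{and}\quad
\langle Lf,g\rangle=\langle f,Lg\rangle\qquad\text{for all } f,g\in H^1 .
\end{equation}
The abstract version of \eqref{pde} is
\begin{equation}\label{ode}
\frac{d}{dt}\phi^A=iAL\phi^A-\Gamma\phi^A,\qquad \phi^A(0)=\phi_0 .
\end{equation}

\begin{theorem}\label{general}
Under assumption \eqref{hyp}, the following are equivalent.
\begin{itemize}
\item[(i)] For each $\tau,\delta>0$ there is a threshold $A(\tau,\delta)$ such that $\|\phi^A(\tau)\|^2<\delta$ whenever $A>A(\tau,\delta)$ and $\|\phi_0\|=1$.
\item[(ii)] No eigenvector of $L$ belongs to $H^1$.
\end{itemize}
\end{theorem}

\noindent{\it Remark.} These statements contain Theorems 1.2 and 1.4 of \cite{CKRZ}, where $u$ is Lipschitz, $L$ is self-adjoint, and $e^{iLt}$ is assumed to be bounded on $H^1$. Wei \cite{Wei} already showed that \eqref{hyp} suffices, and he treated continuous $u$.
\smallskip

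Here is the idea of the proof. A solution that fails to decay should be close to an eigenvector of $L$, but it then carries a fast phase $e^{iAEt}$ with an unknown eigenvalue $E$. For this reason, time averages of the solution detect only $E=0$; see Sznitman and Widmayer \cite{SW}. We average instead the rank one operator $f\mapsto\langle f,\phi^A\rangle\phi^A$, the density matrix of $\phi^A$, in which the phase cancels. There is then no spectral parameter to keep track of.

Passing from a function to its tensor square is a classical device. It underlies the characterization of weak mixing by ergodicity of the product flow, which goes back to Koopman and von Neumann \cite{KvN}. Time averages of density matrices also appear in work on the RAGE theorem, for instance by Lampart and Lewin \cite{LL}. Closest to our argument, Coti Zelati, Hairer and Villringer \cite{CHV} prove a stochastic RAGE theorem by viewing invariant two-point functions as compact operators, whose eigenspaces are invariant under the transport operators. This is the observation used in Step 4 below. Bedrossian, Coti Zelati and Glatt-Holtz \cite{BCG} used the RAGE theorem to show that inviscid limits of stationary measures are supported on the span of the $H^1$ eigenfunctions. Our contribution is to apply the tensor square directly to the dissipative equation, where the energy identity supplies both compactness and $H^1$ regularity, so that the inviscid dynamics never has to be studied.

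Section~\ref{prelim} recalls the energy identity. Theorem~\ref{general} is proved in Section~\ref{abs} and Theorem~\ref{fluid} in Section~\ref{flows}. Section~\ref{limit}, which is not needed for either theorem, uses the same method to compute the limit of the norm of the solution operator as $A\to\infty$.

\section{Preliminaries}\label{prelim}

Solutions are understood in the usual weak sense, given by the following theorem of J.-L.~Lions (see \cite[Chapter XVIII]{DL}). Let $a$ be a bounded sesquilinear form on $H^1$ with $\operatorname{Re}a(f,f)\ge c\|f\|_1^2$ for some $c>0$. For any $\phi_0\in H$ and $T>0$ there is a unique $\phi\in C([0,T],H)\cap L^2([0,T],H^1)$ such that $\phi(0)=\phi_0$ and $\frac{d}{dt}\langle\phi,f\rangle=-a(\phi,f)$ for all $f\in H^1$. Moreover, $\|\phi\|^2$ is absolutely continuous, with derivative $-2\operatorname{Re}a(\phi,\phi)$.

By \eqref{hyp}, this applies to $a(f,g)=\langle f,g\rangle_1-iA\langle Lf,g\rangle$. Thus the solution $\phi=\phi^A$ of \eqref{ode} satisfies, for almost every $t$,
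\begin{align}
\frac{d}{dt}\langle\phi,f\rangle&=iA\langle\phi,Lf\rangle-\langle\phi,f\rangle_1\qquad(f\in H^1),\label{weak}\\
\frac{d}{dt}\|\phi\|^2&=-2\|\phi\|_1^2 .\label{energy}
\end{align}
In particular $\|\phi(t)\|$ is non-increasing. If $\|\phi_0\|=1$, then \eqref{energy} and the Cauchy--Schwarz inequality give
\begin{equation}\label{bounds}
\|\phi(t)\|\le1,\qquad
\int_0^\tau\|\phi\|_1^2\,dt\le\frac12,\qquad
\int_0^\tau\|\phi\|_1\,dt\le\sqrt\tau .
\end{equation}
Finally, expanding in the basis $e_j$ shows that
\begin{equation}\label{tail}
\|f\|^2\le\sum_{j\le N}|\langle f,e_j\rangle|^2+\frac{\|f\|_1^2}{\lambda_N}\qquad(f\in H^1,\ N\ge1),
\end{equation}
and that the embedding $H^1\subset H$ is compact.

\section{The Abstract Criterion}\label{abs}

We begin with the easy implication, for which we follow \cite{CKRZ}.

\begin{proof}[Proof that {\rm(i)} implies {\rm(ii)}]
Suppose that $Lv=Ev$ with $v\in H^1$ and $\|v\|=1$. Then $E$ is real. For the solution with $\phi_0=v$, equation \eqref{weak} gives
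\[
\frac{d}{dt}\bigl(e^{-iAEt}\langle\phi^A,v\rangle\bigr)=-e^{-iAEt}\langle\phi^A,v\rangle_1 .
\]
By \eqref{bounds}, $\|\phi^A(\tau)\|\ge|\langle\phi^A(\tau),v\rangle|\ge1-\sqrt\tau\,\|v\|_1$ for every $A$. So (i) fails for $\tau=(2\|v\|_1)^{-2}$ and $\delta=1/4$.
\end{proof}

We now turn to the main implication.

\begin{proof}[Proof that {\rm(ii)} implies {\rm(i)}]
Suppose that (i) fails. Then there are $\tau,\delta>0$, amplitudes $A_n\to\infty$, and corresponding solutions $\phi_n$ with $\|\phi_n(0)\|=1$ and $\|\phi_n(t)\|^2\ge\delta$ on $[0,\tau]$. Define non-negative self-adjoint operators on $H$ by
\begin{equation}\label{Rn}
R_nf=\int_0^\tau\langle f,\phi_n(t)\rangle\,\phi_n(t)\,dt .
\end{equation}

{\it Step 1. A subsequence has a limit $R$ with values in $H^1$.}
By \eqref{bounds}, $\|R_nf\|_1\le\sqrt\tau\,\|f\|$. Pass to a diagonal subsequence along which $R_ne_j$ converges weakly in $H^1$ for each $j$. By the uniform bound, $R_nf$ then converges weakly in $H^1$ for every $f\in H$, and its limit $Rf$ satisfies $\|Rf\|_1\le\sqrt\tau\,\|f\|$. Hence $R$ is a compact, non-negative, self-adjoint operator on $H$.

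{\it Step 2. $R$ is not zero.}
Apply \eqref{tail} to $\phi_n(t)$ and integrate over $[0,\tau]$. By \eqref{bounds},
\[
\tau\delta\le\sum_{j\le N}\langle R_ne_j,e_j\rangle+\frac1{2\lambda_N}.
\]
Fixing $N$ with $2\lambda_N\tau\delta>1$ and letting $n\to\infty$, we see that $R\ne0$.

{\it Step 3. $R$ commutes with $L$.}
For $f,g\in H^1$, equation \eqref{weak} and the product rule give
\begin{equation}\label{product}
\begin{split}
\frac{d}{dt}\bigl(\langle f,\phi_n\rangle\langle\phi_n,g\rangle\bigr)
={}&iA_n\bigl(\langle f,\phi_n\rangle\langle\phi_n,Lg\rangle-\langle Lf,\phi_n\rangle\langle\phi_n,g\rangle\bigr)\\
&-\langle f,\phi_n\rangle_1\langle\phi_n,g\rangle-\langle f,\phi_n\rangle\langle\phi_n,g\rangle_1 .
\end{split}
\end{equation}
Integrating over $[0,\tau]$ and using \eqref{bounds}, we obtain
\[
A_n\bigl|\langle R_nf,Lg\rangle-\langle R_nLf,g\rangle\bigr|
\le2\|f\|\|g\|+\sqrt\tau\,\bigl(\|f\|_1\|g\|+\|f\|\|g\|_1\bigr).
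\]
Since $A_n\to\infty$, it follows that $\langle Rf,Lg\rangle=\langle RLf,g\rangle$. The left side equals $\langle LRf,g\rangle$ because $Rf\in H^1$. As $H^1$ is dense in $H$, we conclude that $LRf=RLf$ for all $f\in H^1$.

{\it Step 4. $L$ has an eigenvector in $H^1$.}
Being compact, self-adjoint and nonzero, $R$ has an eigenvalue $r\ne0$, and the eigenspace $V$ is finite-dimensional. It lies in the range of $R$, hence in $H^1$. For $f\in V$ we have $RLf=LRf=rLf$, so $L$ maps $V$ into itself. Therefore $L$ has an eigenvector in $V\subset H^1$, and (ii) fails.
\end{proof}

\section{The Fluid Flow Theorem}\label{flows}

\begin{proof}[Proof of Theorem~\ref{fluid}]
We work with complex-valued functions. This does not affect Definition~\ref{def}, because real and imaginary parts evolve separately. We may also assume that $M$ is connected. Otherwise a non-constant, locally constant function is both a steady solution and an eigenfunction, and both conditions in the theorem fail.

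Let $H$ be the space of mean zero functions in $L^2(M)$ and let $\Gamma=-\Delta$. This operator has the properties required in the introduction, with $H^1=H^1(M)\cap H$ and $\|f\|_1=\|\nabla f\|_{L^2}$. Set $L=iu\cdot\nabla$, so that $\|Lf\|_{L^2}\le\|u\|_{L^\infty}\|f\|_1$. Incompressibility means that $\int_Mu\cdot\nabla h=0$ for all smooth $h$. Applying this to smooth functions and to their products, and then using density, we see that $L$ maps $H^1$ into $H$ and is symmetric. Thus \eqref{hyp} holds.

The function $\phi^A-\overline\phi$ solves \eqref{ode}, and $\|\phi_0-\overline\phi\|_{L^2}\le\|\phi_0\|_{L^2}$. So $u$ is relaxation enhancing exactly when (i) holds.

An eigenvector of $L$ in $H^1$ is nonzero and has mean zero, so it is not constant. Conversely, let $w\in H^1(M)$ be non-constant with $u\cdot\nabla w=zw$, and let $c$ be its average. Integrating over $M$ gives $zc=0$, so $w-c\in H^1$ is an eigenvector of $L$. Hence (ii) is the condition stated in the theorem, and Theorem~\ref{general} finishes the proof.
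\end{proof}

\section{The Limiting Decay Rate}\label{limit}

Let $S_A(t)$ be the solution operator of \eqref{ode}, and set
\[
\mu=\inf\bigl\{\|v\|_1^2:\ v\in H^1 \text{ is a unit eigenvector of }L\bigr\},\qquad \inf\emptyset=\infty .
\]
For flows, Franke, Hwang, Pai and Sheu \cite{FHPS} showed that the spectral gap tends to $\mu$ as $A\to\infty$. Feng, Li, Liu and Xu \cite{FLLX} showed the same for the resolvent quantity in Wei's estimate. Together with \cite{Wei}, these results determine $\|S_A(\tau)\|$ for large $A$ up to a factor $e^{\pi/2}$. The argument of Section~\ref{abs} removes this factor.

\begin{theorem}\label{rate}
Under assumption \eqref{hyp}, $\lim_{A\to\infty}\|S_A(\tau)\|=e^{-\mu\tau}$ for every $\tau>0$.
\end{theorem}

\begin{proof}
By Theorem~\ref{general} we may assume that $\mu<\infty$.

{\it Upper bound.} Take any $A_n\to\infty$ and solutions $\phi_n$ with $\|\phi_n(0)\|=1$. Define $R_n$ by \eqref{Rn} with $\psi_n=e^{\mu t}\phi_n$ in place of $\phi_n$. Steps 1 and 3 still apply. Indeed, only the constants in \eqref{bounds} change, and \eqref{product} gains the bounded term $2\mu\langle f,\psi_n\rangle\langle\psi_n,g\rangle$. As in Step 4, each eigenspace of the limit $R$ with nonzero eigenvalue lies in $H^1$ and is invariant under $L$. Diagonalizing $L$ on these spaces, we can write
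\[
R=\sum_kr_k\langle\cdot,v_k\rangle v_k,\qquad r_k>0,\quad\|v_k\|=1,\quad\|v_k\|_1^2\ge\mu,
\]
where the sum may be empty. By \eqref{energy},
\[
1-\|\psi_n(\tau)\|^2=2\int_0^\tau\bigl(\|\psi_n\|_1^2-\mu\|\psi_n\|^2\bigr)\,dt
=2\sum_j(\lambda_j-\mu)\langle R_ne_j,e_j\rangle .
\]
Only finitely many of the numbers $\lambda_j-\mu$ are negative. So by Fatou's lemma and Tonelli's theorem, the lower limit of the right side along the subsequence is at least
\[
2\sum_j(\lambda_j-\mu)\langle Re_j,e_j\rangle=2\sum_kr_k\bigl(\|v_k\|_1^2-\mu\bigr)\ge0 .
\]
Since the amplitudes and the data were arbitrary, $\limsup_{A\to\infty}\|S_A(\tau)\|\le e^{-\mu\tau}$.

{\it Lower bound.} Fix $E$ such that the closed subspace $W=\{w\in H^1:Lw=Ew\}$ of $H^1$ is nonzero. By compactness of the embedding, $\|w\|_1^2$ attains its minimum $m$ over $\{w\in W:\|w\|=1\}$ at some $v$. The minimizer satisfies $\langle w,v\rangle_1=m\langle w,v\rangle$ for all $w\in W$.

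Given $A_n\to\infty$, let now $\psi_n(t)=e^{-iA_nEt}S_{A_n}(t)v$. By \eqref{bounds}, a subsequence converges weakly in $L^2([0,\tau],H^1)$ to some $\psi$. By \eqref{weak},
\[
\langle\psi_n(t),f\rangle=\langle v,f\rangle+iA_n\int_0^t\langle\psi_n,(L-E)f\rangle\,ds-\int_0^t\langle\psi_n,f\rangle_1\,ds
\qquad(f\in H^1).
\]
Taking $f=e_j$, dividing by $A_n$ and passing to the limit shows that $\psi(t)\in W$ for almost every $t$. Taking $f=v$ then shows that, for every $t\in[0,\tau]$,
\[
\langle\psi_n(t),v\rangle\to h(t):=1-m\int_0^t\langle\psi,v\rangle\,ds .
\]
The convergence is bounded, so $h=\langle\psi,v\rangle$ almost everywhere, and therefore $h(t)=e^{-mt}$. It follows that $\liminf_{A\to\infty}\|S_A(\tau)\|\ge e^{-m\tau}$. The infimum of $m$ over all such $E$ is $\mu$.
\end{proof}

\end{document}
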